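\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\Fb}{\overline{\mathbb F}_\ell}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb Z)}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Wr}{Wr}

\title[Non-vanishing of Poincar\'e series]{Non-vanishing of Poincar\'e series in exponential ranges that grow with the level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_{k,m,N}$ be the Poincar\'e series of weight $k$ and index $m$ for $\Gamma_0(N)$. We prove that $P_{k,m,1}\not\equiv0$ for all $m\le 2.45^k$ when $k$ is large. In level $N$, for $m$ coprime to $N$, the base can be multiplied by $N/\rad(N)$, and we give a version which is uniform in $k$ and $N$. In particular, for fixed $k\geq 4$ and $N$ a power of a fixed prime, we reach $m\ll N^{k-1-\epsilon}$. The previous ranges, due to Jiang and Zhang and to Kimmel and Mozzochi, were $e^{k/50}$ in the weight and quadratic in the level.
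\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k\ge4$ be even and let $m,N\in\NN$. The $m$-th Poincar\'e series of weight $k$ for $\Gamma_0(N)$ is the cusp form
$$
P_{k,m,N}(z)=\sum_{\gamma=\left(\begin{smallmatrix}*&*\\ c&d\end{smallmatrix}\right)\in\Gamma_\infty\backslash\Gamma_0(N)}(cz+d)^{-k}e(m\gamma z),
$$
where $\Gamma_\infty$ is the stabilizer of $i\infty$ and $e(z)=e^{2\pi iz}$.

Deciding which of these series are identically zero is an old open problem. One expects that $P_{k,m,1}\not\equiv0$ for every $m$ whenever there are non-zero cusp forms of weight $k$ and level one. For $k=12$ this is Lehmer's conjecture that $\tau(m)\neq0$ \cite{Le}.

For large $k$, Rankin \cite{Ra} proved that $P_{k,m,1}\not\equiv0$ for $m\le k^{2-o(1)}$, and Mozzochi \cite{Mo} obtained the range $m\ll(kN)^{2-\epsilon}$ in level $N$ when $\gcd(m,N)=1$. Kimmel \cite{Ki} reached
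\begin{equation}\label{eq-kimmel}
m\le\frac{(k-1)^2N^2}{16\pi^2}
\end{equation}
for square-free $N$ and $k\gg_N1$. Andersen, Donahey and Ellingford \cite{ADE} made this explicit, and Carmichael and Kimmel \cite{CK} obtained longer polynomial ranges on average. These works rely on Kloosterman sums and Bessel functions. Recently Jiang and Zhang \cite{JZ} showed that $P_{k,m,1}\not\equiv0$ for $k\ge16$ whenever the odd part of $m$ is at most $e^{k/50}$. They construct a cusp form whose coefficients of odd index agree with those of the Eisenstein series modulo $2^{\lfloor k/16\rfloor}$.

In this paper we replace $e^{k/50}=(1.02\ldots)^k$ by $2.45^k$, and we show that the base of the exponential grows with the level. For square-full levels this gives ranges far beyond $N^2$ even in a fixed weight.

Like Lehmer and Jiang--Zhang we use Eisenstein congruences, but we obtain them by duality. If $P_{k,m,N}\equiv0$, there is a modular form $q^{-m}+O(1)$ of weight $2-k$. We show that its constant terms are $\ell$-adically very small, for every prime $\ell$, using a maximum principle and a Wronskian on the supersingular discs. These constant terms are essentially divisor sums of $m$. The information from different primes is then combined into a lower bound for $m$.

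\subsection*{Notations}
Throughout, $k\ge4$ is even, $w=k-2$, $q=e(z)$, and $p,\ell$ are primes. Subscripts on $\ll$ and $O$ show what the implied constant may depend on. We write $\rad(N)$ for the product of the primes dividing $N$, $\omega(N)$ for their number, and
$$N^*=N/\rad(N).$$
The largest divisor of $n$ composed of primes dividing $R$ is $[n]_R$. We put $\sigma_j(n)=\sum_{d\mid n}d^j$ and $\sigma=\sigma_1$. The spaces of modular forms and cusp forms on $\Gamma_0(N)$ are $M_k(N)$ and $S_k(N)$, and $a_f(n)$ is the coefficient of $q^n$ in $f$. The Eisenstein series of level one is
$$
\mathcal E_k=-\frac{B_k}{2k}+\sum_{n\ge1}\sigma_{k-1}(n)q^n .
$$

For each $\ell$ we fix an isomorphism $\CC\cong\CC_\ell$. This gives a valuation $v=v_\ell$ on $\CC$ with $v(\ell)=1$ and valuation ring $\OO$. For a Laurent series $f$, we let $v(f)$ be the infimum of the valuations of its coefficients. For modular forms on congruence subgroups the infimum is attained, by bounded denominators, and $v(f_1f_2)=v(f_1)+v(f_2)$. Recall that $v_\ell(B_j)\ge-1$ for all $j$, and that $v_2(B_k)=-1$.

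\section{Main results}

Define
$$
\kappa(N)=\prod_\ell\ell^{\theta_\ell(N)},\qquad
\theta_\ell(N)=\begin{cases}
\dfrac{\ell}{(\ell-1)(\ell^2-1)}&\text{if }\ell\nmid N,\\[3mm]
v_\ell(N)-1+\dfrac1{\ell-1}&\text{if }\ell\mid N.
\end{cases}
$$
We write $\kappa=\kappa(1)=2.45\ldots$, and note that $\kappa(N)\ge\kappa N^*$. Our first result concerns level one.

\begin{theorem}\label{thm-one}
Let $0<\epsilon<1$ and $k\gg_\epsilon1$. Then $P_{k,m,1}\not\equiv0$ for
$$1\le m\le(\kappa-\epsilon)^k.$$
More generally, $P_{k,mn^2,1}\not\equiv0$ for all such $m$ and all $n\in\NN$.
\end{theorem}

Since $\log\kappa=0.898\ldots$, this multiplies the exponent in \cite[Theorem 1.2(i)]{JZ} by more than $44$. For a fixed level we have the following.

\begin{theorem}\label{thm-N}
Let $N\in\NN$, $0<\epsilon<1$ and $k\gg_{N,\epsilon}1$. Then $P_{k,m,N}\not\equiv0$ for
$$1\le m\le(\kappa(N)-\epsilon)^k,\qquad\gcd(m,N^*)=1.$$
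\end{theorem}

For square-free $N$ the coprimality condition is empty, so this extends the non-vanishing range \eqref{eq-kimmel} under the same hypotheses. For example, $\kappa(2)>3$ and $\kappa(6)>4.3$.

The next result is uniform in the weight and the level, and does not require either of them to be large.

\begin{theorem}\label{thm-uniform}
For every $0<\epsilon<1$ there is $c_\epsilon>0$ such that, for all even $k\ge4$ and all $N\in\NN$, we have $P_{k,m,N}\not\equiv0$ for
$$
1\le m\le c_\epsilon\left(\kappa^k\,\frac{(N^*)^{k-1}}{\rad(N^*)^3}\right)^{1-\epsilon},\qquad\gcd(m,N^*)=1.
$$
\end{theorem}

For fixed $k$ this gives the range $N^{k-1-\epsilon}$ when $N$ is composed of primes from a fixed finite set, and the range $N^{(k-4)/2-\epsilon}$ for all square-full $N$. The ranges in \cite{Mo,Ki,ADE,CK} are at most quadratic in $N$.

These three theorems use the $p$-adic Roth theorem and are ineffective. The prime $2$ alone gives explicit statements.

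\begin{theorem}\label{thm-explicit}
Let $k\ge4$ be even.
\begin{enumerate}
\item If $N\ge2$ is a power of $2$, $m$ is odd and $\sigma(m)<N^{k-1}/(16k)$, then $P_{k,m,N}\not\equiv0$.
\item If $\sigma(m)<2^{(k-11)/3}/k$, then $P_{k,m,1}\not\equiv0$.
\end{enumerate}
\end{theorem}

We do not prove the full conjecture in level one. No congruence to a fixed modulus can do so, since for every $M$ there are infinitely many $p$ such that $M\mid a_f(p)$ for all $f\in S_k(1)$ with integer coefficients \cite{Se}. Our ranges do not grow with $N$ along prime levels. Also, in the range \eqref{eq-kimmel} Kimmel shows that the first Fourier coefficient of $P_{k,m,N}$ is non-zero, whereas our method does not identify a non-zero coefficient.

\section{Preliminary lemmas}

\subsection{Fourier coefficients of cusp forms}

Unfolding the Petersson inner product \cite[Chapter 3]{Iw} gives
\begin{equation}\label{eq-unfold}
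P_{k,m,N}\equiv0\iff a_f(m)=0\text{ for all }f\in S_k(N).
\end{equation}
In particular, vanishing in level $N$ implies vanishing in every level dividing $N$.

\begin{lemma}\label{lem-coprime}
Suppose that $P_{k,m,N}\equiv0$ and $\gcd(m,N^*)=1$. Then $P_{k,m',N}\equiv0$ for $m'=m/[m]_N$.
\end{lemma}

\begin{proof}
Let $f$ be a newform of level $M\mid N$. Let $d$ be the product of the primes $p$ with $p^e\,\|\,[m]_N$ and $a_f(p^e)=0$. Such a prime does not divide $M$, since otherwise $p\,\|\,M$ and $a_f(p^e)=(\pm p^{k/2-1})^e$. The Hecke recursion then gives $a_f(p^{e-1})\ne0$. Thus $f(dz)\in S_k(N)$, and its $m$-th coefficient is a non-zero multiple of $a_f(m')$. So $a_f(m')=0$ for every such $f$. As $\gcd(m',N)=1$, the lemma follows from \eqref{eq-unfold}.
\end{proof}

\begin{lemma}\label{lem-hecke}
Let $f\in S_k(1)$ be a normalized eigenform.
\begin{enumerate}
\item We have $a_f(p^e)=0$ if and only if $e$ is odd and $a_f(p)=0$. In this case $p\ge5$.
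\item If $a_f(\ell)=0$, then $v_\ell(1+p^{k-1}-a_f(p))=0$ for some prime $p\ne\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Arguments of this kind go back to Lehmer, and the case $p=2$ appears in \cite{NT} and is used in \cite{JZ}. Let $\zeta$ be the ratio of the roots of $X^2-a_f(p)X+p^{k-1}$. Then $a_f(p^e)=0$ if and only if $\zeta\ne1$ and $\zeta^{e+1}=1$. Suppose that $\zeta$ has finite order $n>1$.

For $\ell\le7$ and $p\neq\ell$ we have $a_f(p)\equiv p^i+p^{k-1-i}$ modulo the maximal ideal of $\OO$, for some $i$. For $\ell=2,3$ see \cite{Ha}. For $\ell=5,7$, every system of eigenvalues modulo $\ell$ is a twist of one of weight at most $\ell+1$ \cite[Theorem 3.4]{Ed}, and in level one these are Eisenstein. Hence the prime-to-$\ell$ part of $n$ is the order modulo $\ell$ of an odd power of $p$.

If $p\in\{2,3\}$, then $\ell=5$ gives $4\mid n$ while $\ell=7$ gives $4\nmid n$. So $p\ge5$. Now $\ell=2$ shows that $n$ is a power of $2$, and $\ell=3$ shows that $n=2$. This proves (1).

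(2) The $\ell$-adic representation attached to $f$ is crystalline at $\ell$, with Frobenius polynomial $X^2+\ell^{k-1}$ \cite{Sc}. On the inertia group at $\ell$, the semisimplification of its reduction is therefore the sum of the $(k-1)$-th powers of the two fundamental characters of level $2$. The reduction is irreducible unless $\ell+1\mid k-1$; see \cite[\S3.1]{Br} and \cite[\S4]{BLZ}. By (1), $\ell+1$ is even, so the reduction is irreducible. The claim follows from the theorems of Chebotarev and Brauer--Nesbitt.
\end{proof}

\subsection{Forms of negative weight}

\begin{lemma}\label{lem-dual}
Let $b_1,b_2,\ldots\in\CC$ be almost all zero, and suppose that $\sum b_na_f(n)=0$ for all $f\in S_k(N)$. Then there is a weakly holomorphic form $g=\sum b_nq^{-n}+O(1)$ of weight $-w$ on $\Gamma_0(N)$ which is holomorphic at all cusps other than $i\infty$. For every $F\in M_k(N)$,
\begin{equation}\label{eq-residue}
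\sum_nb_na_F(n)=-\sum_{\gamma\in\Gamma_0(N)\backslash\SL}a_{g|\gamma}(0)\,a_{F|\gamma}(0).
\end{equation}
\end{lemma}

\begin{proof}
The existence of $g$ is Serre duality; see \cite[Theorem 3.1]{Bo}, and \cite{Rh} for the connection with Poincar\'e series. The trace of $gF$ to level one is weakly holomorphic of weight $2$, so its constant term is zero. This is \eqref{eq-residue}.
\end{proof}

\begin{lemma}\label{lem-decay}
In Lemma \ref{lem-dual}, suppose that all $b_n$ lie in $\OO$. Let $\gamma\in\SL$ have lower left entry $c$. Then $v(g|\gamma)\ge w\delta_\gamma$, where
$$
\delta_\gamma=\begin{cases}v(N)-v(c)+\frac1{\ell-1}&\text{if }v(c)<v(N),\\0&\text{otherwise.}\end{cases}
$$
In particular $v(g)\ge0$.
\end{lemma}

\begin{proof}
Consider the form
$$u(z)=\prod_{d\mid N}\Delta(dz)^{d\mu(N/d)}$$
of weight $12\varphi(N)$. With $d'=\gcd(c,d)$ we have
$$\Delta(dz)|\gamma=(d'/d)^{12}\Delta\big((d'^2z+s)/d\big)$$
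for some integer $s$. Hence $u|\gamma$ has order $\sum_{d\mid N}\mu(N/d)d'^2$ in $q$, which is zero unless $N\mid c$. Moreover,
$$
v(u|\gamma)=-12\sum_{d\mid N}d\mu(N/d)\max\{0,v(d)-v(c)\}=-12\varphi(N)\delta_\gamma .
$$
Put $J=\Delta^{\varphi(N)}/u$ if $N>1$, and $J=j$ if $N=1$. The only pole of $J$ on $X_0(N)$ is at $i\infty$, we have $J\in q^{-n}(1+q\ZZ[[q]])$ for some $n\geq1$, and $v(J|\gamma)\ge0$ for all $\gamma$.

Assume $g\neq0$, and let $g_1$ be a scalar multiple of $g$ with $v(g_1)=0$. The function $F=g_1^{12\varphi(N)}u^w$ has no pole outside $i\infty$, so its characteristic polynomial over $\CC(J)$ has coefficients in $\CC[J]$. Since $J$ is totally ramified at $i\infty$, this is also the characteristic polynomial of $F\in\CC((q))$ over $\CC((1/J))$. Now $F\in\OO((q))$, and this ring is free over $\OO((1/J))$ with basis $1,q,\ldots,q^{n-1}$. So $F$ is integral over $\OO[J]$. It follows that $v(F|\gamma)\ge0$, that is, $v(g_1|\gamma)\ge w\delta_\gamma$.

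It remains to show that $v(g)\ge0$. If not, the principal part of $g_1$ reduces to zero modulo the maximal ideal of $\OO$. Let $e_i$, for $i\geq1$, be the elementary symmetric functions of the forms $g_1|\gamma$, $\gamma\in\Gamma_0(N)\backslash\SL$. Then $e_i^{12}\Delta^{iw}$ lies in $\OO[j]$ and its reduction is $O(q)$, so its reduction is zero. Thus all $e_i$ reduce to zero, and hence so does $g_1$. This is a contradiction.
\end{proof}

\subsection{Congruences at primes dividing the level}

For a Dirichlet character $\chi$ put $\sigma_\chi(n)=\sum_{ad=n}\chi(a)\overline\chi(d)d^{k-1}$.

\begin{proposition}\label{prop-level}
Suppose that $P_{k,m,N}\equiv0$ and $\gcd(m,N)=1$. Let $b=v_\ell(N)\ge1$ and
$$n_\ell=(k-1)(b-1)+\frac{k-2}{\ell-1}-1.$$
\begin{enumerate}
\item We have $v_\ell(\sigma_{k-1}(m))\ge n_\ell+v_\ell(B_k/2k)$.
\item If $R=\rad(N)$ satisfies $R^2\mid N$, then $v_\ell(\sigma_\chi(m))\ge n_\ell-2-v_\ell(2k)$ for every character $\chi$ modulo $R$.
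\end{enumerate}
\end{proposition}

Equality can hold in (1). The space $S_4(9)$ is spanned by $\eta(3z)^8$, so $P_{4,2,9}\equiv0$, and for $\ell=3$ both sides equal $2$.

\begin{proof}
Take $g=q^{-m}+O(1)$ from Lemma \ref{lem-dual}, and group the terms of \eqref{eq-residue} by cusps. A cusp with denominator $c$ contributes $N/\gcd(c^2,N)$ equal terms. By Lemma \ref{lem-decay}, its contribution has valuation at least
\begin{equation}\label{eq-cusp}
\begin{cases}
n_\ell+k+v(a_{F|\gamma}(0))&\text{if }v(c)=0,\\
n_\ell+v(a_{F|\gamma}(0))&\text{if }v(c)=1\text{ and }b\ge2.
\end{cases}
\end{equation}

For (1), take $F=\mathcal E_k(z)-\mathcal E_k(\ell z)$. Then $a_F(m)=\sigma_{k-1}(m)$. The constant term of $F|\gamma$ is zero if $\ell\mid c$, and is $-\frac{B_k}{2k}(1-\ell^{-k})$ otherwise. So (1) follows from \eqref{eq-cusp}.

For (2), take $F=\sum_{n\geq1}\sigma_\chi(n)q^n$. Put
$$\psi(y)=\frac1R\sum_{d\bmod R}\overline\chi(d)e(-dy/R).$$
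Let $\Phi(x,y)=\chi(x/R)\psi(y)$ if $R\mid x$, and $\Phi(x,y)=0$ otherwise. The Lipschitz formula gives
$$
F(z)=C\sum_{(x,y)\ne(0,0)}\frac{\Phi(x,y)}{(xz+y)^k},\qquad C=\frac{R^k(k-1)!}{2(2\pi i)^k}.
$$
Since $\psi(ay)=\chi(a)\psi(y)$ when $\gcd(a,R)=1$, the function $\Phi$ is invariant under right multiplication by $\Gamma_0(R^2)$. Hence $F\in M_k(N)$. If $\gamma$ has first column $(a,c)^t$, then
$$a_{F|\gamma}(0)=C\sum_{n\ne0}\Phi(-cn,an)n^{-k}.$$
This is zero if $\ell^2\mid c$.

In general only multiples of $R_0=R/\gcd(c,R)$ contribute to this sum. The function $y\mapsto\Phi(-cR_0y,aR_0y)$ has period $R$. It can be written as $\sum_{0\le s<R}\beta_se(sy/R)$, where the $R^2\beta_s$ are algebraic integers. The Fourier series of the Bernoulli polynomial now gives
$$
a_{F|\gamma}(0)=-\frac1{2kR_0^k}\sum_{0\le s<R}\beta_sR^kB_k(s/R).
$$
The number $R^kB_k(s/R)=\sum_i\binom kiB_iR^is^{k-i}$ is $\ell$-integral. Therefore
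$$v(a_{F|\gamma}(0))\ge-kv(R_0)-2-v(2k),$$
and (2) follows from \eqref{eq-cusp}.
\end{proof}

\subsection{Supersingular discs}\label{sec-discs}

We now work in level one. In this subsection and the next, $\ell$ is fixed and implied constants may depend on it. Let $g\ne0$ be a weakly holomorphic form of level one and weight $-w$, with coefficients in a number field, such that
\begin{equation}\label{eq-hyp}
v(g)\ge0,\qquad a_g(\ell n)=0\quad\text{for all }n<0.
\end{equation}
Our aim is a lower bound for $v(a_g(0))$. We put $\rho=1/(\ell+1)$.

We recall the Katz--Lubin theory of subgroups of order $\ell$ \cite[Chapter 3]{Ka}. Let $W$ be the ring of Witt vectors of $\Fb$. Each of the finitely many supersingular elliptic curves over $\Fb$ has a universal deformation over $W[[x]]$, on which we fix a generator $\omega$ of the invariant differentials. The points of the disc $v(x)>0$ give all curves $E/\CC_\ell$ with this reduction.

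One can choose $x$ and a coordinate $Z$ on the formal group so that the $(\ell-1)$-th roots of unity act linearly and $[\ell](Z)=Z\Theta(Z^{\ell-1})$, where
\begin{equation}\label{eq-theta}
\Theta(y)=\ell+xy+\sum_{i\ge2}a_iy^i,\qquad \ell\mid a_2,\ldots,a_\ell,\qquad a_{\ell+1}\in W[[x]]^\times .
\end{equation}
Here the coefficient of $y$ lifts the Hasse invariant, and it is a parameter by Igusa's theorem \cite[Theorem 12.4.3]{KM}.

The subgroups $C\subset E$ of order $\ell$ correspond to the $\ell+1$ zeros $y_C$ of $\Theta$ with positive valuation. We put $\deg C=v(y_C)$ and $r(E)=\min\{v(x),\ell\rho\}$. By the Newton polygon of $\Theta$, the degrees are
\begin{equation}\label{eq-degrees}
1-r(E)\quad\text{(once)},\qquad r(E)/\ell\quad\text{($\ell$ times)}.
\end{equation}
A N\'eron differential on $E/C$ pulls back to $\lambda\omega$ with $v(\lambda)=\deg C$. Hence the kernel of the dual isogeny has degree $1-\deg C$. By \eqref{eq-degrees}, for rational $0<d\le\ell\rho$, the quotients $E/C$ with $\deg C=d$ are exactly the curves $E'$ with $r(E')=d$.

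For a series $f=\sum f_nx^n$ with bounded coefficients and $r\ge0$, put
$$V_r(f)=\inf_n\big(v(f_n)+nr\big).$$
This is concave and non-decreasing in $r$. For rational $r>0$ it is the infimum of $v(f(x))$ on the circle $v(x)=r$, and also on the disc $v(x)\ge r$.

Since $g\in\OO[E_4,E_6,\Delta^{\pm1}]$, its value $g(E,\omega)$ is a power series in $x$ with integral coefficients on each disc. Define
$$\nu(d)=\min_{\text{discs}}V_d(g)-wd,\qquad\nu_0=\nu(\rho).$$
Then $\nu$ is concave, $\nu(0)\ge0$, and $\nu(d)+wd$ is non-decreasing. In particular,
\begin{equation}\label{eq-nu}
\nu_0\ge-w\rho,\qquad\nu(\rho/\ell)\ge\nu_0/\ell,\qquad\nu(\ell\rho)\ge\nu_0-(\ell-1)w\rho.
\end{equation}

Let $\omega_C$ be the differential on $E/C$ which pulls back to $\omega$. For subgroups $C,H$ of order $\ell$, put
$$G_C=g(E/C,\omega_C),\qquad h_H=\sum_{C\ne H}G_C.$$
Since $G_C=\lambda^{-w}g(E/C,\lambda\omega_C)$, we have $v(G_C)\ge-w$ on all the discs, and
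\begin{equation}\label{eq-inf}
\inf_{\deg C=d}v(G_C)=\nu(d)\qquad\text{for rational }0<d\le\ell\rho.
\end{equation}

\begin{lemma}\label{lem-max}
If $\deg H\ge\rho$, then $v(h_H)\ge\nu_0+\frac w{\ell-1}(\deg H-\rho)$. Moreover,
$$v(a_g(0))\ge\nu_0+\frac{\ell w\rho}{\ell-1}-1.$$
\end{lemma}

\begin{proof}
The rule $h_H$ defines a form $h$ of weight $-w$ on $\Gamma_0(\ell)$, namely
$$h(z)=\sum_{i\bmod\ell}g\left(\frac{z+i}\ell\right)=\ell\sum_na_g(\ell n)q^n.$$
By \eqref{eq-hyp} it is holomorphic at $i\infty$. On $X_0(\ell)$ consider the functions
$$
t=\frac{\Delta(E/H,\omega_H)}{\Delta(E,\omega)}=\ell^{12}\frac{\Delta(\ell z)}{\Delta(z)},\qquad F=(h^{12}\Delta^w)^{\ell-1}t^{-w}.
$$
At points with supersingular reduction we have
$$v(t)=12\deg H,\qquad v(F)=12(\ell-1)v(h_H)-12w\deg H.$$
At points with ordinary reduction $v(t)\in\{0,12\}$, and on Tate curves $v(t)\notin[0,12]$. So at any point with $v(t)=12\rho$ the reduction is supersingular, all the degrees \eqref{eq-degrees} equal $\rho$, and \eqref{eq-inf} gives
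\begin{equation}\label{eq-F}
v(F)\ge12(\ell-1)\nu_0-12w\rho.
\end{equation}

The only pole of $t$ is the cusp $0$, and $F$ is regular elsewhere. Hence the coefficients $e_1,e_2,\ldots$ of the characteristic polynomial of $F$ over $\CC(t)$ are polynomials in $t$. The minimum of $v(F)$ on a fibre of $t$ is $\min_iv(e_i(t))/i$. By the maximum principle for polynomials, \eqref{eq-F} holds wherever $v(t)\ge12\rho$. This gives the first claim. The second follows at $i\infty$, where $t=0$ and $F=(\ell a_g(0))^{12(\ell-1)}\ell^{-12w}$.
\end{proof}

\subsection{A Wronskian estimate}

We now improve the bound $\nu_0\ge-w\rho$, by an $\ell$-adic version of the Wronskian zero estimates familiar from Pad\'e approximation. We need the following case of a theorem of Dwork and Robba \cite{DR}; see also \cite[Chapter IV, Theorem 3.1]{DGS}. Let $f_0,\ldots,f_\ell$ be linearly independent power series with bounded coefficients, and define quotients of such series $\beta_{s,i}$ by
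$$\frac{f_j^{(s)}}{s!}=\sum_{i=0}^\ell\beta_{s,i}f_j^{(i)}\qquad(0\le j\le\ell).$$
Then, uniformly in the $f_j$,
\begin{equation}\label{eq-DR}
v(\beta_{s,i})\ge-O(\log(s+2)).
\end{equation}

\begin{lemma}\label{lem-wronskian}
We have $\displaystyle\nu_0\ge-\frac{\ell(\ell-2)}{(\ell-1)^2}\,w\rho-O(\log w)$.
\end{lemma}

\begin{proof}
We may assume that $\nu_0<0$ and that $w$ is large. Let $K_0$ be a finite extension of $W[1/\ell]$ containing the coefficients of $g$ and an element $\varpi$ with $\varpi^{\ell+1}=\ell$. Let $\OO_0$ be its ring of integers and put $\cA=\OO_0[[x]][1/\ell]$.

On each disc, Weierstrass preparation writes $\Theta$ as a unit times a monic polynomial $\Theta_0(y)$ of degree $\ell+1$ over $W[[x]]$. The algebra $\cA[y]/(\Theta_0)$ classifies the subgroups of order $\ell$, so it is \'etale over $\cA$, and $C\mapsto G_C$ is one of its elements. Put
$$T=\sum_CG_C\in\cA,\qquad G_C^\circ=G_C-\frac T{\ell+1}=\frac{\ell G_C-h_C}{\ell+1}.$$
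Let $e_i\in\cA$ be the elementary symmetric functions of the $G^\circ_C$, and put $\eta(r)=\min_{i\geq1}V_r(e_i)/i$.

\smallskip\noindent\emph{Step 1: choice of a disc.}
Let $\delta=2\ell/w$. Since $\nu$ is concave and $\nu(0)\ge0>\nu_0$, we have $\nu(\rho+\delta)<\nu_0$. By \eqref{eq-inf} there is a pair $(E,H)$ with $\deg H=\rho+\delta$ and $v(G_H)<\nu_0$. Lemma \ref{lem-max} gives $v(h_H)>\nu_0+1$. So at this point $v(T)<\nu_0$ and $v(G^\circ_H)<\nu_0+1$.

From now on we work on the disc containing $E$, where $E$ has parameter of valuation $\ell\rho-\delta$. The functions $V_r(T)$ and $\eta(r)$ are concave, are at least $-w$ at $r=0$, and are less than $\nu_0+1$ at $r=\ell\rho-\delta$. As $\delta w=O(1)$, we get
\begin{equation}\label{eq-TS}
V_{\ell\rho}(T)\le\nu_0+O(1),\qquad\eta(\ell\rho)\le\nu_0+O(1).
\end{equation}

\smallskip\noindent\emph{Step 2: the branches of $G$ are almost orthogonal.}
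Substitute $x=\varpi^\ell X$ and $y=\varpi Y$. By \eqref{eq-theta}, $\Theta_0/\ell$ becomes a monic polynomial over $\OO_0[[X]]$ with reduction
\begin{equation}\label{eq-trinomial}
Y^{\ell+1}+aXY+a,\qquad a\in\Fb^\times.
\end{equation}
This is separable at $X=0$, so $\Theta_0/\ell$ splits over $\OO_0[[X]]$ by Hensel's lemma. We obtain branches $G_0,\ldots,G_\ell\in\OO_0[[X]][1/\ell]$. The valuation $v$ on this ring restricts to $V_{\ell\rho}$ on $\cA$, and the corresponding residue field of $\operatorname{Frac}\cA$ is $\Fb(X)$.

The Galois group of \eqref{eq-trinomial} over $\Fb(X)$ is doubly transitive. Indeed, the polynomial is irreducible, being linear in $X$ with coprime coefficients. If $Y$ is one root, then the others are $Y+1/U$ with $aU^\ell-Y^2U-Y=0$, and this is an Eisenstein polynomial over $\Fb[Y]$. Hence the decomposition group $\Gamma$ of $v$ in the splitting field of $\Theta_0$ permutes the branches doubly transitively, while preserving $v$. In particular $v(G_j^\circ)=\eta(\ell\rho)$ for every $j$.

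Let $f=\sum c_jG_j$ with $c_j\in K_0$, and let $\bar c$ be the mean of the $c_j$. The averages of $f$ over $\Gamma$ and over the stabilizer of $j$ are, respectively,
$$\bar c\,T\qquad\text{and}\qquad\bar c\,T+\frac{\ell+1}\ell(c_j-\bar c)G_j^\circ.$$
Both have valuation at least $v(f)-O(1)$. By \eqref{eq-TS}, both $v(\bar c)$ and $v(c_j-\bar c)$ are at least $v(f)-\nu_0-O(1)$. Thus
\begin{equation}\label{eq-orth}
v\Big(\sum_jc_jG_j\Big)\le\min_jv(c_j)+\nu_0+O(1).
\end{equation}
In particular the $G_j$ are linearly independent.

\smallskip\noindent\emph{Step 3: an upper bound for the valuation of the Wronskian.}
The $K_0$-span of the $G_j$ meets $\OO_0[[X]]$ in a saturated submodule of rank $\ell+1$. Choose a basis $f_i=\sum_jc_{ij}G_j$ of this submodule whose reductions vanish at $X=0$ to distinct orders $s_0<\dots<s_\ell$. Since $v(f_i)=0$ and $v(G_j)\ge-w$, \eqref{eq-orth} gives
\begin{equation}\label{eq-cij}
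-\nu_0-O(1)\le\min_jv(c_{ij})\le w.
\end{equation}

We claim that $s_i=O(w)$. Let $\Pi\in\cA$ be the product of $\sum_jc_{ij}G_{\tau(j)}$ over all permutations $\tau$. By \eqref{eq-orth} and \eqref{eq-cij}, we have $V_0(\Pi)\ge-O(w)$ and $V_{\ell\rho}(\Pi)\le O(w)$. So any index $n$ attaining the infimum in $V_{\ell\rho}(\Pi)$ is $O(w)$. The least such $n$ is the order at $X=0$ of the reduction of $\Pi$, scaled to have valuation $0$. This order is additive over the factors of $\Pi$, so it is at least $s_i$. The claim follows.

The matrix $\big(f_j^{(s_i)}/s_i!\big)_{i,j}$ has entries in $\OO_0[[X]]$. Modulo the maximal ideal of this ring it is triangular and invertible, so its determinant has valuation $0$. By \eqref{eq-DR}, the Wronskian satisfies $v(\Wr(f_0,\ldots,f_\ell))\le O(\log w)$. Now let
$$D=\det\big(d^iG_j/dx^i\big)_{0\le i,j\le\ell}^{\,2}.$$
This is a discriminant in the \'etale algebra $\cA[y]/(\Theta_0)$, so $D\in\cA$. Passing from $d/dX$ to $d/dx$ changes valuations by $O(1)$, and \eqref{eq-cij} gives
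\begin{equation}\label{eq-upper}
\tfrac12V_{\ell\rho}(D)\le(\ell+1)\nu_0+O(\log w).
\end{equation}

\smallskip\noindent\emph{Step 4: a lower bound.}
Let $v(x_0)=\rho$. The discriminant of $\Theta_0$ is a fixed power of $\ell$ times a unit of $W[[x]]$. By Hensel's lemma the roots of $\Theta_0$ are analytic on a disc $v(x-x_0)\ge r_0$, where $r_0>1$ depends only on $\ell$. On this disc one branch $H$ has degree $\ell\rho$, and the other $\ell$ branches have degree $\rho/\ell$. By \eqref{eq-inf} and Lemma \ref{lem-max}, throughout the disc we have
$$
v(G_H)\ge\nu(\ell\rho),\qquad v(G_C)\ge\nu(\rho/\ell)\ \ (C\ne H),\qquad v(h_H)\ge\nu_0+w\rho.
$$
By Cauchy's inequality, the first $\ell$ derivatives at $x_0$ satisfy the same bounds up to $O(1)$.

A column operation replaces one $G_C$ with $C\ne H$ by $h_H$ in the determinant defining $D$. As $x_0$ was arbitrary, \eqref{eq-nu} gives
\begin{align*}
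\tfrac12V_\rho(D)&\ge\nu(\ell\rho)+(\ell-1)\nu(\rho/\ell)+\nu_0+w\rho-O(1)\\
&\ge\left(3-\tfrac1\ell\right)\nu_0-(\ell-2)w\rho-O(1).
\end{align*}
Since $V_\rho(D)\le V_{\ell\rho}(D)$, comparison with \eqref{eq-upper} gives
$$\frac{(\ell-1)^2}\ell\,\nu_0\ge-(\ell-2)w\rho-O(\log w),$$
as required.
\end{proof}

\begin{proposition}\label{prop-one}
Suppose that $P_{k,m,1}\equiv0$, and write $m=\ell^em'$ with $\ell\nmid m'$. Then
\begin{align}
v_\ell(\sigma_{k-1}(m'))&\ge\frac{k-2}{\ell^2-1}-1+v_\ell(B_k/2k),\label{eq-one-explicit}\\
v_\ell(\sigma_{k-1}(m'))&\ge\theta_\ell(1)k-O_\ell(\log k).\label{eq-one-strong}
\end{align}
\end{proposition}

\begin{proof}
For each normalized eigenform $f\in S_k(1)$ with $a_f(\ell^e)=0$, Lemma \ref{lem-hecke} provides a prime $p_f\ne\ell$ such that $1+p_f^{k-1}-a_f(p_f)$ is an $\ell$-adic unit. All other eigenforms have $a_f(m')=0$. Therefore the Hecke operator
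$$T_{m'}\prod_{f:\,a_f(\ell^e)=0}\big(T_{p_f}-a_f(p_f)\big)=\sum_{\ell\nmid n}b_nT_n$$
annihilates $S_k(1)$. The $b_n$ are algebraic integers. The eigenvalue $\sum b_n\sigma_{k-1}(n)$ on $\mathcal E_k$ is an $\ell$-adic unit times $\sigma_{k-1}(m')$.

Let $g$ be given by Lemma \ref{lem-dual}. It is determined by its principal part, so its coefficients lie in the number field generated by the $b_n$. It satisfies \eqref{eq-hyp} by Lemma \ref{lem-decay}. Taking $F=\mathcal E_k$ in \eqref{eq-residue} gives
$$v(\sigma_{k-1}(m'))=v(B_k/2k)+v(a_g(0)).$$
Now apply Lemma \ref{lem-max}. The bound $\nu_0\ge-w\rho$ gives \eqref{eq-one-explicit}, and Lemma \ref{lem-wronskian} gives \eqref{eq-one-strong}.
\end{proof}

\subsection{Divisors of $p^L-1$}

We will use the elementary identity
\begin{equation}\label{eq-lte}
v_\ell(x^n-1)=v_\ell(x-1)+v_\ell(n)\qquad\text{for }x\equiv1\bmod\ell,
\end{equation}
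where for $\ell=2$ we require that $x\equiv1\bmod4$ or that $n$ is odd. We also need the following consequence of the $p$-adic Roth theorem, which is \cite[Theorem 2.1]{BEG} for the polynomial $X^L-1$ with $L\geq2$:
\begin{equation}\label{eq-roth}
[x^L-1]_R\ll_{L,R,\epsilon}x^{1+\epsilon}\qquad\text{for all integers }x\ge2.
\end{equation}
For small primes we can save an extra factor of $k$, with few exceptions.

\begin{lemma}\label{lem-count}
Let $A,L\ge2$ be integers and let $R\le k^{2A}$. Then all but $O_{A,L}(k^{1-1/(2A)})$ primes $p\le k^A$ satisfy
$$p>\sqrt k\qquad\text{and}\qquad k\,[p^L-1]_R\le p^{1+2/A}.$$
\end{lemma}

\begin{proof}
Suppose that $p>\sqrt k$ and that the second inequality fails. Then $s=[p^L-1]_R$ satisfies $p<sk^{1-1/A}$. For any $\epsilon>0$, the number of possible values $s\le k^{AL}$ is at most
$$k^{AL\epsilon}\prod_{\ell\mid R}(1-\ell^{-\epsilon})^{-1}\ll_\epsilon(k^{AL}R)^\epsilon,$$
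so it is $k^{o(1)}$. For each $s$, the congruence $p^L\equiv1\bmod s$ confines $p$ to at most $2L^{\omega(R)}=k^{o(1)}$ residue classes. Each class contains at most $k^{1-1/A}+1$ such primes.
\end{proof}

\section{Proofs of main results}

We first treat a fixed level, and then deduce Theorem \ref{thm-one}.

\begin{proof}[Proof of Theorem \ref{thm-N}]
Suppose that $P_{k,m,N}\equiv0$ for some $m$ in the stated range. By Lemma \ref{lem-coprime} we may assume that $\gcd(m,N)=1$. Fix an integer $A\ge2$ and a square-free integer $R$, and put $L=2\varphi(R)$. We let $k\to\infty$ with $N,A,R$ fixed.

For $\ell\mid R$, we apply Proposition \ref{prop-level}(1) if $\ell\mid N$ and \eqref{eq-one-strong} if $\ell\nmid N$. Since $\sigma_{k-1}(p^e)$ divides $p^{L(k-1)(e+1)}-1$, \eqref{eq-lte} gives
$$
\theta_\ell(N)k-O(\log k)\le\sum_{\substack{p^e\|m\\p\ne\ell}}v_\ell(\sigma_{k-1}(p^e))\le\sum_{p^e\|m}v_\ell\big((p^L-1)(k-1)(e+1)\big).
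$$
Multiplying by $\log\ell$ and summing over $\ell\mid R$, we get
$$
k\sum_{\ell\mid R}\theta_\ell(N)\log\ell\le\sum_{p\mid m}\log\big(k[p^L-1]_R\big)+\log\sigma_0(m)+O(\log k).
$$

For $p>k^A$ and $k$ large, \eqref{eq-roth} gives $k[p^L-1]_R\le p^{1+2/A}$. By Lemma \ref{lem-count} the same holds for $p\le k^A$, apart from exceptional primes which contribute $O(k^{1-1/(2A)}\log k)$ to the sum. Also $\log\sigma_0(m)=o(k)$, since $\log m=O(k)$. Hence
$$
\left(1+\frac2A\right)\log m\ge k\sum_{\ell\mid R}\theta_\ell(N)\log\ell-o(k).
$$
If $A$ is large and $R$ is the product of all primes up to a large enough bound, this contradicts $m\le(\kappa(N)-\epsilon)^k$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-one}]
By \eqref{eq-unfold} and Lemma \ref{lem-hecke}(1), $P_{k,mn^2,1}\equiv0$ if and only if $P_{k,m,1}\equiv0$. Now apply Theorem \ref{thm-N} with $N=1$.
\end{proof}

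When the level varies, \eqref{eq-roth} is not uniform enough. We replace it by an average over the characters in Proposition \ref{prop-level}(2).

\begin{proof}[Proof of Theorem \ref{thm-uniform}]
Suppose that $P_{k,m,N}\equiv0$ and $\gcd(m,N^*)=1$. Put
$$R=\rad(N^*),\qquad Q=(N^*)^{k-1}R^{-3}.$$
We must show that $m\gg_\epsilon(\kappa^kQ)^{1-\epsilon}$. Replacing $N$ by its divisor $N^*R$ does not change $N^*$. So we may assume that $R=\rad(N)$, $R^2\mid N$ and $\gcd(m,N)=1$.

Fix an integer $A$ which is large in terms of $\epsilon$. Only finitely many of these levels have $\log N^*<A$. For them the claim follows from Theorem \ref{thm-N}, because $\kappa^kQ\le\kappa(N)^k$ and the finitely many remaining weights can be absorbed in the constant. Assume now that $\log N^*\ge A$.

By Proposition \ref{prop-level}(2), $v_\ell(\sigma_\chi(m))\ge v_\ell(Q/2k)$ for all $\ell\mid R$ and all $\chi$ modulo $R$. Hence
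\begin{equation}\label{eq-lambda}
\log\frac Q{2k}\le\sum_{p^e\|m}\lambda_p,\qquad\lambda_p=\frac1{\varphi(R)}\sum_{\chi\bmod R}\sum_{\ell\mid R}v_\ell(\sigma_\chi(p^e))\log\ell.
\end{equation}
Fix $p^e\,\|\,m$. Let $t$ be the order of $p^2$ modulo $R$, and put $y=p^t$. With $\zeta$ running over the $(e+1)$-th roots of unity other than $1$, we have
$$\sigma_\chi(p^e)=\chi(p)^e\prod_\zeta\big(1-\zeta\,\overline\chi(p^2)p^{k-1}\big).$$
As $\chi$ varies, $\overline\chi(p^2)$ takes each $t$-th root of unity as a value equally often. So
\begin{equation}\label{eq-lambda2}
\lambda_p=\frac1t\sum_{\ell\mid R}\sum_\zeta v_\ell(1-\zeta^ty^{k-1})\log\ell.
\end{equation}

\smallskip\noindent\emph{Primes with $y>k^A$.}
We claim that for every root of unity $\xi$ and every $\ell\mid R$,
$$v_\ell(1-\xi y^{k-1})\le v_\ell(1-\xi y)+v_\ell(k-1).$$
We have $y\equiv\pm1\bmod\ell$, so $y^{k-1}\equiv y\bmod\ell$. This proves the claim when $v_\ell(1-\xi y)<1$. Otherwise $\xi\equiv\pm1\bmod\ell\OO$, which forces $\xi\in\{1,-1\}$, and the claim follows from \eqref{eq-lte} with $x=\xi y$.

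The product $\prod_\zeta(1-\zeta^ty)$ is a non-zero integer of absolute value at most $(2y)^e$. So \eqref{eq-lambda2} gives
$$\lambda_p\le\frac et\log(2ky)\le\left(1+\frac2A\right)e\log p.$$

\smallskip\noindent\emph{Primes with $y\le k^A$.}
The map $\zeta\mapsto\zeta^t$ is at most $t$-to-one. So \eqref{eq-lambda2}, together with \eqref{eq-lte} for $x=y^2$, gives
$$
\lambda_p\le\log\big[y^{(k-1)(e+1)}-1\big]_R\le\log\big(k[y^2-1]_R\big)+\log(e+1).
$$
If there is any such prime, then $R<y^2\le k^{2A}$, and we may apply Lemma \ref{lem-count} with $L=2\cdot(2A)!$. For $p>\sqrt k$ we have $t\le2A$, so $y^2-1$ divides $p^L-1$. Thus $k[y^2-1]_R\le p^{1+2/A}$ for all but $O_A(k^{1-1/(2A)})$ of these primes. For the exceptions we use $k[y^2-1]_R\le k^{2A+1}$.

\smallskip
We insert both cases into \eqref{eq-lambda}. Using $\sigma_0(m)\ll_Am^{1/A}$, we obtain
$$\log Q\le\left(1+\frac3A\right)\log m+k+O_A(1).$$
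Finally, $Q\ge(N^*)^{k-4}$ gives $k\le4+A^{-1}\log Q$. Therefore
$$\log m\ge\big(1-O(1/A)\big)\log(\kappa^kQ)-O_A(1),$$
which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-explicit}]
As in \cite{JZ}, we use that $v_2(\sigma_{k-1}(n))=v_2(\sigma(n))$ for odd $n$. This follows from \eqref{eq-lte}, since $k-1$ is odd. We also have $v_2(B_k/2k)=-2-v_2(k)$.

If $N=2^b$ with $b\geq1$, $m$ is odd and $P_{k,m,N}\equiv0$, then Proposition \ref{prop-level}(1) gives
$$v_2(\sigma(m))\ge(k-1)b-4-v_2(k).$$
Hence $\sigma(m)\ge N^{k-1}/(16k)$, which proves (1).

If $P_{k,m,1}\equiv0$ and $m'$ is the odd part of $m$, then \eqref{eq-one-explicit} gives
$$v_2(\sigma(m'))\ge\frac{k-11}3-v_2(k).$$
Hence $\sigma(m)\ge2^{(k-11)/3}/k$, which proves (2).
\end{proof}

\end{document}
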